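\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[a4paper,margin=1.3in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\Dbar}{\overline{\mathbb D}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\inner}[2]{\left\langle #1,#2\right\rangle}

\title[Nitsche's theorem in spherically symmetric balls]
{Nitsche's theorem for capillary disks\\ in spherically symmetric $3$-balls}
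\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53A10, 53C42, 35J66}
\keywords{Nitsche's theorem, capillary surface, free boundary minimal disk,
warped product, Poincar\'e--Hopf theorem}

\begin{document}

\begin{abstract}
We show that, in a spherically symmetric Riemannian $3$-ball with
sufficiently convex concentric spheres, Nitsche's uniqueness theorem holds
for all immersed capillary disks if and only if it holds for the rotational
ones. As a consequence, every immersed free boundary minimal disk is
equatorial when the radial curvature is nonpositive or nondecreasing. This
conclusion fails in every complete nonflat example of nonnegative curvature.
\end{abstract}

\maketitle

\section{Introduction}

Nitsche's theorem \cite{Nitsche} states that an immersed disk of constant
mean curvature (CMC) which meets the boundary of a Euclidean ball at a
constant angle is flat or spherical. It is the boundary counterpart of
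Hopf's theorem on CMC spheres \cite{Hopf}. Souam \cite{Souam} and Ros and
Souam \cite{RosSouam} carried it over to geodesic balls in space forms, and
Fraser and Schoen \cite{FraserSchoen} to higher codimension. These proofs
use the holomorphicity of the Hopf differential, which depends on the
ambient curvature being constant. Some symmetry of the container is needed,
since Petrides \cite{Petrides} has found nonplanar free boundary minimal
disks in ellipsoids. It is natural to ask whether spherical symmetry is
enough. For spherically symmetric balls of variable curvature there are
rigidity results under a pinching condition on the second fundamental form
\cite{ABP}, but we know of no classification of disks without such a
condition.

Let $0<R\leq\infty$, and let $M=\{r<R\}$ be a $3$-ball with center $o$ and
smooth metric
\[
 g=dr^2+h(r)^2g_{\bS^2}.
\]
Its radial curvature is $K=-h''/h$. For $0<a<R$ put $B_a=\{r<a\}$. We fix
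$H\in\bR$ and assume throughout that the concentric spheres have mean
curvature larger than $\abs H$:
\begin{equation}\label{eq:convex}
 h'>\abs H\,h\qquad\text{on }(0,R).
\end{equation}
A \emph{capillary disk} in $B_a$ with contact angle $\theta\in(0,\pi)$ is a
smooth immersion $X:\Dbar\to M$ of the closed unit disk, with unit normal
$\nu$ and constant mean curvature $H$, such that
\[
 X(\partial\mathbb D)\subset\partial B_a,\qquad
 \inner{\nu}{\partial_r}=\cos\theta\quad\text{on }\partial\mathbb D.
\]
The case $\theta=\pi/2$ is the free boundary condition. Disks that differ
by a reparametrization are identified.

For a unit vector $e\in T_oM$ put $\gamma_e(s)=\exp_o(se)$, $\abs s<R$. Let
$\Sigma_{e,s}$ be the surface of revolution about $\gamma_e$ which has mean
curvature $H$ and passes through $\gamma_e(s)$ with normal $\gamma_e'(s)$.
By Lemma~\ref{lem:rot}, $\Sigma_{e,s}\cap\overline{B_a}$ is an embedded
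capillary disk whenever $\abs s<a$. We call these disks \emph{rotational}.
If $H=0$ and $s=0$, they are the totally geodesic \emph{equatorial} disks.

Our main theorem reduces Nitsche's problem in $M$ to a question about an
ordinary differential equation.

\begin{theo}\label{thm:main}
Under \eqref{eq:convex}, the following statements are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
 \item For all $a\in(0,R)$ and $\theta\in(0,\pi)$, there is exactly one
 capillary disk in $B_a$ with contact angle $\theta$, up to rotations.
 \item For all $a\in(0,R)$ and $\theta\in(0,\pi)$, there is at most one
 rotational disk in $B_a$ with contact angle $\theta$, up to rotations.
\end{enumerate}
If they hold, then every capillary disk is rotational, and in particular
embedded.
\end{theo}

For minimal disks, condition (b) follows from the sign or the monotonicity
of the curvature.

\begin{theo}\label{thm:curvature}
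Let $H=0$ and $h'>0$. Suppose that $K\leq0$, or that $K$ is a nondecreasing
function of $r$. Then every capillary minimal disk in $B_a$ is rotational
and is determined, up to rotations, by its contact angle. In particular,
every immersed free boundary minimal disk in $B_a$ is equatorial.
\end{theo}

An assumption on the curvature cannot be avoided.

\begin{theo}\label{thm:sharp}
Let $R=\infty$, $h'>0$ and $\limsup_{r\to\infty}h'(r)<1$. Then, for an
unbounded set of radii $a$, the ball $B_a$ contains an embedded free
boundary minimal disk which is not equatorial.
\end{theo}

We remark that Theorem~\ref{thm:curvature} covers every spherically
symmetric Cartan--Hadamard $3$-manifold, the open hemisphere, and the open
halves of oblate ellipsoids of revolution in $\bR^4$. It also covers the
weighted area in $\bR^3$ with any smooth radial log-convex density
$e^{\psi(\abs x)}$, because the metric $e^{\psi}\delta$ has
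$h'=1+\abs x\psi'/2$. For instance, every free boundary self-expanding disk
in a ball centered at the origin is flat. Theorem~\ref{thm:sharp} applies to
every complete nonflat metric with $K\geq0$ and $h'>0$. We do not treat
values of $H$ that violate \eqref{eq:convex}, and our curvature criterion is
limited to $H=0$.

The closest earlier results are due to Bastos \cite{Bastos} and to Lu and
Xia \cite{LuXia}. Following G\'alvez and Mira \cite{GalvezMira}, Bastos
proved a uniqueness theorem for capillary disks under two hypotheses. The
domain must carry a transitive capillary family of solutions, and the disk
must extend beyond its boundary as a solution. Lu and Xia removed the second
hypothesis for disks of constant anisotropic mean curvature in a half-space,
where the family consists of translated Wulff shapes. In our setting neither
hypothesis is given: there are no explicit solutions to compare with, and a
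smooth metric provides no continuation of the disk. We decide exactly when
the rotational surfaces form a transitive family, and we use the idea of
\cite{LuXia} at the boundary.

Among other related rigidity results, we recall Brendle's Alexandrov-type
theorem for closed embedded CMC hypersurfaces in warped products
\cite{Brendle}. Capillary CMC disks in homogeneous $3$-manifolds were
studied by do Carmo and Fern\'andez \cite{doCarmoFernandez} and by Trejos
\cite{Trejos} through the Abresch--Rosenberg differential. CMC disks in
$\bR^3$ bounded by a circle were recently classified by Espinar
\cite{Espinar} and by Maximo and Nunes \cite{MaximoNunes}.

\medskip
\noindent\textbf{Idea of the proof.}
The surfaces $\Sigma_{e,s}$ depend on three parameters, so each of them
carries three Jacobi fields
\[
 j_0(t),\qquad j_1(t)\cos\varphi,\qquad j_1(t)\sin\varphi,
\]
where $t$ is the distance to the pole. Let $W$ be the Wronskian of $j_0$ and
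$j_1$. The first step is that $W$ has two meanings. It governs the
derivative of the contact angle with respect to $s$, and it also governs the
Jacobian of the map from the family to the unit tangent bundle of $M$. Since
the zeros of $W$ are simple, condition (b) forces $W>0$. Every oriented
tangent plane of $M$ then belongs to exactly one $\Sigma_{e,s}$, which
depends smoothly on the plane. A related use of radial solutions for
overdetermined problems on $\bS^2$ appears in \cite{EspinarMazet}.

Next, as in \cite{KoisoPalmer,GalvezMira}, we compare a capillary disk with
the tangent member $\Sigma_p$ of the family at each point $p$, and put
\[
 D=\II-\II^{\Sigma_p}.
\]
This tensor replaces the trace-free second fundamental form. It is not
holomorphic, but it satisfies a Cauchy--Riemann inequality of the kind
studied in \cite{EschenburgTribuzy}, and it is diagonal along the boundary.
Following Lu and Xia, we reflect the linear problem and leave the surface
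alone. They reflect a second order equation for a difference of graphs; we
reflect the first order inequality for $D$. All zeros on the doubled disk
then count with the same sign, and this gives $D\equiv0$.

Finally, under the hypotheses of Theorem~\ref{thm:curvature} we build a
positive supersolution of the Jacobi operator from the support function.
This shows that $j_0>0$, and hence that $W>0$.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} contains the identities for the support function.
In Section~\ref{sec:rot} we study the rotational surfaces and their
Wronskian. In Section~\ref{sec:index} we carry out the index count and prove
the three theorems. Appendix~\ref{app:axis} constructs the rotational
surfaces near the axis, and Appendix~\ref{app:expansion} proves the local
expansion at a zero.

\medskip
\noindent\textbf{Disclosure on AI assistance.}
This paper, including its proofs, was produced by an AI model.

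\section{Preliminaries}\label{sec:prelim}

We extend $h$ to a smooth odd function on $(-R,R)$ and set
\[
 \Lambda=\int_0^rh,\qquad Y=h\,\partial_r,\qquad
 K^\perp=\frac{1-h'^2}{h^2}.
\]
The function $\Lambda$ is smooth on $M$. Its gradient is $Y$, and
$\bar\nabla Y=h'\Id$. The Ricci tensor is
\begin{equation}\label{eq:ricci}
 \Ric=(K+K^\perp)\,g+(K-K^\perp)\,dr^2 .
\end{equation}

For an oriented surface with unit normal $\nu$, we write $S=-\bar\nabla\nu$
for the shape operator and $\II$ for the second fundamental form. Our
convention is $H=\frac12\tr S$. The support function is $u=\inner Y\nu$.
With $\nabla$ and $\Delta$ denoting the operators of the surface, we have
\begin{equation}\label{eq:basic}
 \nabla\Lambda=Y^\top,\qquad
 \nabla^2\Lambda=h'g+u\,\II,\qquad
 \nabla u=-S\nabla\Lambda .
\end{equation}
Since $\abs u\leq h$, condition \eqref{eq:convex} gives
\begin{equation}\label{eq:subharmonic}
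 \Delta\Lambda=2h'+2Hu\geq2\,(h'-\abs Hh)>0
\end{equation}
on every surface of mean curvature $H$. The Jacobi operator
\[
 L=\Delta+\abs S^2+\Ric(\nu,\nu)
\]
is the derivative of $2H$ under normal variations.

\begin{lemm}\label{lem:Lu}
On a minimal surface, $Lu=2Ku$.
\end{lemm}

\begin{proof}
To first order in $\varepsilon$, the flow of $Y$ at time $\varepsilon$ pulls
$g$ back to $e^{2\varepsilon h'}g$. The mean curvature with respect to
$e^{2\omega}g$ is $e^{-\omega}(H-\partial_\nu\omega)$. Hence
$Lu=-2\partial_\nu(h')=-2h''\inner{\partial_r}{\nu}=2Ku$.
\end{proof}

\begin{lemm}\label{lem:joachimsthal}
Let $X$ be a capillary disk in $B_a$. Let $\tau$ be a unit tangent and
$\eta$ the outward unit conormal of its boundary. Then
$X(\mathbb D)\subset B_a$. Along $\partial\mathbb D$, the vector
$\nabla\Lambda$ is a positive multiple of $\eta$, and $\II(\tau,\eta)=0$.
\end{lemm}

\begin{proof}
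The function $\Lambda$ is constant on the boundary and strictly subharmonic
by \eqref{eq:subharmonic}. The first two assertions follow from the maximum
principle and the Hopf lemma. Since $u=h(a)\cos\theta$ on the boundary,
\eqref{eq:basic} gives $0=\tau(u)=-\II(\tau,\nabla\Lambda)$.
\end{proof}

\section{Rotational surfaces and their Jacobi fields}\label{sec:rot}

We call $\gamma_e(s)$ the pole of $\Sigma_{e,s}$. In geodesic polar
coordinates about the pole, the induced metric is
$dt^2+\rho(t)^2d\varphi^2$, where $\rho\leq h$ is the length of the Killing
field of rotations about $\gamma_e$. Subscripts $t$ denote derivatives along
the meridians, while primes on $h$ denote derivatives in $r$. We put
$T=\partial_t$ and $\kappa=\II(T,T)$.

\begin{lemm}\label{lem:rot}
For each $(e,s)$ there is a unique inextendible connected surface of
revolution $\Sigma_{e,s}$ as described in the introduction. It is a properly
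embedded open disk and depends smoothly on $(e,s)$. Moreover,
\[
 \Lambda_{tt}(0)>0,\qquad \Lambda_t>0\quad\text{for }t>0,
\]
and $r$ increases from $\abs s$ to $R$ along each meridian. For every $a<R$,
the set of pairs $(s,t)$ with $r\leq a$ is compact.
\end{lemm}

\begin{proof}
Existence, uniqueness and smooth dependence near the pole are proved in
Appendix~\ref{app:axis}. Away from the axis, a meridian solves a regular
second order ordinary differential equation.

Fix $a<R$. Inside $\overline{B_a}$ we have $\Delta\Lambda\geq c>0$ and
$h\leq C$, with constants independent of $s$. Integration of
$(\rho\Lambda_t)_t=\rho\,\Delta\Lambda$ gives
\[
 C\rho\geq\rho\Lambda_t\geq c\int_0^t\rho
\]
as long as the meridian stays in $\overline{B_a}$. Thus $\Lambda_t>0$, and
the meridian cannot approach the axis again. The same inequality shows that
$\int_0^t\rho$ grows exponentially, while $\rho\leq C$. The meridian
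therefore leaves $\overline{B_a}$ after a length that is bounded uniformly
in $s\in[-a,a]$. The surface is embedded because $r$ is strictly increasing.
At the pole, $2\Lambda_{tt}=\Delta\Lambda>0$.
\end{proof}

Let $j_0=j_0(t)$ be the normal component of the variation of $\Sigma_{e,s}$
with respect to $s$. It is a Jacobi field with $j_0(0)=1$. Put
\[
 j_1=\Lambda_t,\qquad
 W=\rho\,\bigl(j_0\,(j_1)_t-j_1\,(j_0)_t\bigr).
\]
A rotation about an axis through $o$ orthogonal to $e$ has Killing field
$b\times Y$, where $b$ is a unit field that is parallel along radial
geodesics. Its normal component is
$\inner{b}{Y^\top\times\nu}=j_1\cos(\varphi-\varphi_0)$ for some
$\varphi_0$. Hence the variations of $e$ produce the Jacobi fields
$j_1\cos\varphi$ and $j_1\sin\varphi$.

For $\abs s<a$, let $U(a,s)$ be the value of $u$ on the circle
$\Sigma_{e,s}\cap\partial B_a$. The contact angle of the corresponding
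rotational disk is given by $U(a,s)=h(a)\cos\theta$. At the pole we have
$u=h(s)$. By Lemma~\ref{lem:rot}, it follows that
\begin{equation}\label{eq:limits}
 \abs{U(a,s)}<h(a),\qquad \lim_{s\to\pm a}U(a,s)=\pm h(a).
\end{equation}

\begin{lemm}\label{lem:wronskian}
For $t>0$,
\begin{equation}\label{eq:wronskian}
 W_t=\frac{j_0j_1}{\rho},\qquad
 \frac{\partial U}{\partial s}=\frac{W}{\rho},
\end{equation}
where the last quotient is evaluated at $r=a$. Every zero of $W$ with $t>0$
is simple.
\end{lemm}

\begin{proof}
Write $L=\Delta+P(t)$. The Jacobi equations for $j_0$ and $j_1\cos\varphi$
are
\[
 \bigl(\rho\,(j_0)_t\bigr)_t+\rho Pj_0=0,\qquad
 \bigl(\rho\,(j_1)_t\bigr)_t+\rho Pj_1=\frac{j_1}{\rho}.
\]
They imply the first identity.

For the second, vary $s$ while keeping $r$ and $\varphi$ fixed. The
variation field is $j_0\nu+\beta T$, and $\partial_s\Lambda=0$ gives
$\beta j_1=-uj_0$. The normal varies by $-\bigl((j_0)_t+\beta\kappa\bigr)T$.
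Since $\inner YT=j_1$, we obtain
\[
 \partial_su=h'j_0-\bigl((j_0)_t+\beta\kappa\bigr)j_1
 =(h'+u\kappa)\,j_0-j_1(j_0)_t .
\]
By \eqref{eq:basic}, $h'+u\kappa=\Lambda_{tt}=(j_1)_t$. This proves the
second identity.

Suppose that $W=W_t=0$ at some $t>0$. Since $j_1>0$ there, we get first
$j_0=0$ and then $(j_0)_t=0$. Thus $j_0\equiv0$, contrary to $j_0(0)=1$.
\end{proof}

From now on, the statement $W>0$ means that $W$ is positive for all
$s\in(-R,R)$ and all $t>0$.

\begin{prop}\label{prop:transitive}
Suppose that $W>0$. Then every unit tangent vector of $M$ is the normal of
exactly one surface $\Sigma_{e,s}$, and $(e,s)$ depends smoothly on the
vector.
\end{prop}

\begin{proof}
Let $\mathcal T$ be the $5$-manifold of triples $(e,s,x)$ with
$x\in\Sigma_{e,s}$. Let $\Phi$ send such a triple to the normal of
$\Sigma_{e,s}$ at $x$. We show that $\Phi$ is a diffeomorphism onto the unit
tangent bundle.

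Consider a unit vector $\nu$ at a point $x$. If $x=o$ or
$\nu=\pm\partial_r$, then $x$ must be the pole, because $\Lambda_t>0$
elsewhere. In this case $(e,s)$ is uniquely determined by $\gamma_e(s)=x$
and $\gamma_e'(s)=\nu$. Otherwise put $a=r(x)$. By \eqref{eq:limits} and
\eqref{eq:wronskian}, exactly one $s$ satisfies $U(a,s)=\inner Y\nu$. The
group $SO(3)$ acts simply transitively on the unit vectors with these values
of $r$ and $\inner Y\nu$. Hence exactly one $e$ is possible, and $\Phi$ is
bijective.

Locally the surfaces are graphs $v(y;\lambda)$, where $\lambda\in\bR^3$
represents $(e,s)$, and $\Phi$ becomes $(y,\lambda)\mapsto(y,v,\nabla_yv)$.
The derivatives of $v$ in $\lambda$ are Jacobi fields multiplied by a common
nonvanishing function. So $d\Phi$ is invertible exactly when the $1$-jets of
$j_0$, $j_1\cos\varphi$ and $j_1\sin\varphi$ are linearly independent. In an
orthonormal frame, their determinant is $\pm j_1W/\rho^2$ for $t>0$ and
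$\pm\Lambda_{tt}(0)^2$ at the pole. Neither vanishes.
\end{proof}

\begin{prop}\label{prop:curvature}
Under the hypotheses of Theorem~\ref{thm:curvature}, $j_0>0$ on every
$\Sigma_{e,s}$. Consequently, $W>0$.
\end{prop}

\begin{proof}
Let $a_*$ be the supremum of the radii $a$ such that $j_0>0$ on
$\Sigma_{e,s}\cap\overline{B_a}$ for all $\abs s\leq a$. By continuity,
$a_*>0$. Suppose that $a_*<R$.

Since $W(0)=0$, \eqref{eq:wronskian} gives $W>0$ for $t>0$ and $r\leq a_*$.
Hence $U(a,\cdot)$ is strictly increasing for every $a\leq a_*$. The surface
$\Sigma_{e,0}$ is equatorial, so $U(a,0)=0$. It follows that
\begin{equation}\label{eq:star}
 u>0\quad\text{on }\Sigma_{e,s}\cap\overline{B_{a_*}}
 \qquad(0<s<a_*).
\end{equation}
Fix $s\in[0,a_*)$. Negative values of $s$ need no separate argument, because
$\Sigma_{e,-s}$ is $\Sigma_{-e,s}$ with the opposite normal. We construct a
rotationally invariant function $w>0$ with $Lw\leq0$ on
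$\Sigma_{e,s}\cap\overline{B_{a_*}}$. Put
\[
 \bar u=u\quad\text{if }s>0,\qquad \bar u=1\quad\text{if }s=0 .
\]
By Lemma~\ref{lem:Lu} and \eqref{eq:ricci}, $L\bar u$ equals $2K\bar u$ in
the first case and $K+K^\perp$ in the second.

If $K\leq0$ on $[0,r_0]$, then $h'\geq1$ and $K^\perp\leq0$ on this
interval. Therefore
\begin{equation}\label{eq:negative}
 L\bar u\leq0\qquad\text{on }\{r\leq r_0\}.
\end{equation}
If $K\leq0$ everywhere, we may thus take $w=\bar u$.

It remains to treat a nondecreasing $K$ that is positive somewhere. Then
\[
 h^2K^\perp=1-h'^2=\int_0^rK\,(h^2)'\dd r\leq h^2K .
\]
So $K^\perp\leq K$, and $L\bar u\leq2K\bar u$ for both choices of $\bar u$.
We claim that $\bar u_t\geq0$. For $s=0$ this is trivial. For $s>0$, the
principal curvatures are $\kappa$ and $-\kappa$, and the contracted Codazzi
equation $(\Div S)(T)=-\Ric(T,\nu)$ reads
\[
 (\rho^2\kappa)_t=-\rho^2(K-K^\perp)\,\frac{u\Lambda_t}{h^2}.
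\]
The right side is nonpositive by \eqref{eq:star}. Hence $\kappa\leq0$, and
$u_t=-\kappa\Lambda_t\geq0$ as claimed.

Now let $r_0=\inf\{r:K(r)>0\}$ and define
\[
 w=\bar u\cdot h'\bigl(\max\{r,r_0\}\bigr).
\]
If $r_0=0$, then $w$ is smooth. If $r_0>0$, then $h''(r_0)=0$, so $w$ is
$C^1$ and piecewise smooth; in this case $Lw\leq0$ on $\{r<r_0\}$ by
\eqref{eq:negative}. The gradient of $h'$ in $M$ is $-KY$. Along the surface
this gives
\[
 (h')_t=-K\Lambda_t,\qquad \Delta(h')=-2Kh'-K_t\Lambda_t .
\]
On $\{r>r_0\}$ we have $K\geq0$ and $K_t\geq0$, and so
\[
 Lw=h'L\bar u+\bar u\,\Delta(h')+2\bar u_t(h')_t
 \leq-\Lambda_t\,(\bar uK_t+2K\bar u_t)\leq0 .
\]
This completes the construction of $w$.

Since $j_0\geq0$ for $r\leq a_*$,
\[
 \Bigl(\rho\,w^2\,(j_0/w)_t\Bigr)_t=-\rho\,j_0\,Lw\geq0 .
\]
Integrating from the pole, we see that $j_0/w$ is nondecreasing. Thus
$j_0>0$ on $\Sigma_{e,s}\cap\overline{B_{a_*}}$. For $\abs s=a_*$ this set
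consists of the pole alone, where $j_0=1$. By the compactness in
Lemma~\ref{lem:rot}, positivity persists in a slightly larger ball. This
contradicts the definition of $a_*$. Hence $a_*=R$, and $W>0$ by
\eqref{eq:wronskian}.
\end{proof}

\section{The index count on the doubled disk}\label{sec:index}

Until the proofs of the theorems, we assume that $W>0$ and fix a capillary
disk $X$ in $B_a$. For $p\in\Dbar$, let $\Sigma_p$ be the surface given by
Proposition~\ref{prop:transitive} for the vector $\nu(p)$. Define
\[
 D_p=\II_p-\II^{\Sigma_p}_{X(p)} .
\]
This symmetric tensor is smooth up to the boundary. It is trace-free,
because both surfaces have mean curvature $H$.

By uniformization and boundary regularity for conformal maps, we may
reparametrize $X$ so that $z=x_1+ix_2\in\Dbar$ is a conformal coordinate.
Put $q=D_{11}-iD_{12}$. Then $D(\xi,\zeta)=\Rea(q\,\xi\zeta)$ for tangent
vectors $\xi,\zeta\in\bC$.

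\begin{lemm}\label{lem:CR}
There is a constant $C$ such that $\abs{q_{\bar z}}\leq C\abs q$ on $\Dbar$.
If $D\equiv0$, then $X$ is rotational.
\end{lemm}

\begin{proof}
Near a given point, choose coordinates $(y,y_3)$ on $M$ in which $X$ is a
graph $y_3=v(y)$ over a disk or a half-disk. By
Proposition~\ref{prop:transitive}, there is a smooth symmetric matrix
function $A(y,v,\mathbf p)$ such that the nearby surfaces $\Sigma_{e,s}$ are
the graphs of the solutions of
\begin{equation}\label{eq:system}
 \tilde v_{ij}=A_{ij}(y,\tilde v,\nabla\tilde v).
\end{equation}
One such solution passes through each $1$-jet. Differentiation of
\eqref{eq:system} therefore shows that
\[
 E_{ijk}=\partial_{y_k}A_{ij}+\mathbf p_k\,\partial_vA_{ij}
 +A_{lk}\,\partial_{\mathbf p_l}A_{ij}
\]
is symmetric in $j$ and $k$ at every $(y,v,\mathbf p)$.

Set $Z_{ij}=v_{ij}-A_{ij}(y,v,\nabla v)$. Consider two graphs with the same
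$1$-jet. Their second fundamental forms differ by the difference of their
Hessians, multiplied by a smooth nonvanishing function of that $1$-jet. Thus
$D=\mu Z$ with $\mu$ smooth and nonzero. Moreover,
\[
 \partial_kZ_{ij}=v_{ijk}-E_{ijk}-Z_{lk}\,\partial_{\mathbf p_l}A_{ij}.
\]
The first two terms on the right are symmetric in $j$ and $k$. Hence
\begin{equation}\label{eq:curl}
 \abs{\partial_kD_{ij}-\partial_jD_{ik}}\leq C\abs D .
\end{equation}
A change of coordinates alters $\partial_kD_{ij}-\partial_jD_{ik}$
tensorially, up to terms that are linear in $D$. By compactness,
\eqref{eq:curl} holds on all of $\Dbar$ in the coordinates $(x_1,x_2)$.
There $D_{22}=-D_{11}$, and so
\[
 2q_{\bar z}=(\partial_2D_{12}-\partial_1D_{22})
 +i(\partial_2D_{11}-\partial_1D_{12}).
\]
This proves the inequality.

If $D\equiv0$, then $v$ itself solves \eqref{eq:system}. Along a line
segment, \eqref{eq:system} is an ordinary differential equation for
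$(v,\nabla v)$. By uniqueness, $\Sigma_p$ is locally constant in $p$, and
hence equal to a fixed $\Sigma_{e,s}$. By Lemma~\ref{lem:joachimsthal}, $X$
is a local diffeomorphism from $\Dbar$ to the disk
$\Sigma_{e,s}\cap\overline{B_a}$ which preserves the interior and the
boundary. It is therefore a covering map, and so a diffeomorphism.
\end{proof}

\begin{lemm}\label{lem:real}
The function $f(z)=z^2q(z)$ is real on $\partial\mathbb D$.
\end{lemm}

\begin{proof}
Let $p\in\partial\mathbb D$. The disk and $\Sigma_p$ have the same tangent
plane at $X(p)$, and hence the same vector $Y^\top$. By
Lemma~\ref{lem:joachimsthal}, $\eta$ is tangent to a meridian of $\Sigma_p$.
Meridians are lines of curvature, since $\Sigma_p$ is invariant under the
reflections that fix its axis. Thus $\II^{\Sigma_p}(\tau,\eta)=0$, and
Lemma~\ref{lem:joachimsthal} gives $D(\tau,\eta)=0$. The vectors $\tau$ and
$\eta$ are real multiples of $iz$ and $z$. Hence $\Rea(iz^2q)=0$.
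\end{proof}

The next statement is the classical similarity principle \cite{Vekua}. Its
short proof is recalled in Appendix~\ref{app:expansion}.

\begin{lemm}\label{lem:expansion}
Let $f$ be a complex Lipschitz function near $z_0\in\bC$ such that
$\abs{f_{\bar z}}\leq C\abs f$ almost everywhere. Then either $f\equiv0$
near $z_0$, or
\[
 f(z)=c\,(z-z_0)^n+o(\abs{z-z_0}^n)
\]
for an integer $n\geq0$ and a constant $c\neq0$.
\end{lemm}

\begin{prop}\label{prop:vanishing}
The tensor $D$ vanishes identically.
\end{prop}

\begin{proof}
We identify the double of $\Dbar$ with the Riemann sphere $\widehat\bC$, and
extend $f=z^2q$ by
\[
 f(z)=\overline{f(1/\bar z)}\qquad(\abs z\geq1).
\]
By Lemma~\ref{lem:real}, the extension is continuous across the unit circle,
so it is Lipschitz on $\widehat\bC$. By Lemma~\ref{lem:CR}, it satisfies
$\abs{f_{\bar z}}\leq C\abs f$ almost everywhere on $\abs z\leq2$. The same
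holds in the coordinate $1/z$ on $\abs z\geq1/2$. Thus
Lemma~\ref{lem:expansion} applies at every point of $\widehat\bC$, including
the points of $\partial\mathbb D$.

The set of points near which $f$ vanishes identically is open, and it is
closed by Lemma~\ref{lem:expansion}. Suppose that $f\not\equiv0$. Then this
set is empty, and $f$ has finitely many zeros. Around each of them,
$f/\abs f$ has winding number $n\geq1$. These winding numbers add up to
zero, because $f/\abs f$ is continuous on the complement of small disks
about the zeros. Since $f(0)=0$, this is a contradiction.
\end{proof}

This count is the Poincar\'e--Hopf theorem for the null line fields of $D$
on the double, as used in \cite{Bastos,LuXia}. A zero of $q$ of order $n$
has index $-n/2$, whether it lies in the interior or on the boundary.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (a) implies (b). Assume (b). The pole of $\Sigma_{e,s}$ is its only
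point nearest to $o$, and $u=h(s)$ there. Since $h$ is strictly increasing,
rotational disks with different values of $s$ are not related by a rotation.
Hence $U(a,\cdot)$ is injective for every $a$, and by \eqref{eq:limits} it
is increasing. Lemma~\ref{lem:wronskian} gives $W\geq0$. As the zeros of $W$
are simple, we conclude that $W>0$.

Now assume only that $W>0$. By Proposition~\ref{prop:vanishing} and
Lemma~\ref{lem:CR}, every capillary disk is rotational. By
\eqref{eq:limits} and \eqref{eq:wronskian}, each contact angle in $B_a$
occurs for exactly one value of $s$. This proves (a) and the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curvature}]
Proposition~\ref{prop:curvature} gives $W>0$, so the second paragraph of the
preceding proof applies. The angle $\pi/2$ corresponds to $s=0$, because
$U(a,0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
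We take $H=0$. On the equatorial surface $\Sigma_{e,0}$ we have $t=r$ and
$\rho=j_1=h$. By \eqref{eq:wronskian}, $j_0=W_t$, and the definition of $W$
becomes
\[
 W=hh'W_t-h^2W_{tt}.
\]
In the variable $x=\int_1^r dr/h$, this is
\[
 W_{xx}-2h'W_x+W=0 .
\]
Since $h'$ is bounded, $x\to\infty$ as $r\to\infty$. Choose $c<1$ such that
$0<h'\leq c$ for large $r$. If $W$ had no zeros for large $x$, then
$m=W_x/W$ would satisfy
\[
 m_x=-1+2h'm-m^2\leq-(1-c)(1+m^2)
\]
on an infinite interval, which is impossible. So $W$ has arbitrarily large
zeros. They are simple, and hence $W<0$ on an unbounded set of radii.

For such a radius $a$, we have $U(a,0)=0$ and $\partial_sU(a,0)<0$. By
\eqref{eq:limits}, there is $s\in(0,a)$ with $U(a,s)=0$. The embedded
minimal disk $\Sigma_{e,s}\cap\overline{B_a}$ meets $\partial B_a$
orthogonally and does not contain $o$.
\end{proof}

\appendix

\section{Rotational surfaces near the axis}\label{app:axis}

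We use normal coordinates $(y,y_3)$ at $o$ in which $\gamma_e$ is the
$y_3$-axis. A graph $y_3=v(y)$ with upward normal has mean curvature $H$ if
and only if
\[
 a^{ij}(y,v,\nabla v)\,v_{ij}=b(y,v,\nabla v).
\]
This equation is smooth, elliptic and invariant under the action of $O(2)$
on $y$.

Let $\sigma$ range over a compact subinterval of $(-R,R)$, and put
$v(y)=\sigma+\varepsilon^2w(y/\varepsilon)$. On the unit disk we consider
\[
 a^{ij}(\varepsilon y,\sigma+\varepsilon^2w,\varepsilon\nabla w)\,w_{ij}
 =b(\varepsilon y,\sigma+\varepsilon^2w,\varepsilon\nabla w),
 \qquad w|_{\partial\mathbb D}=0 .
\]
For $\varepsilon=0$ this is a linear Dirichlet problem with constant
coefficients, and it is uniquely solvable in $C^{2,\alpha}$. The implicit
function theorem gives a locally unique solution for small $\varepsilon$,
which depends smoothly on $(\varepsilon,\sigma)$. It is radial by uniqueness
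and smooth by elliptic regularity. For a fixed small $\varepsilon$, the
height $s=v(0)=\sigma+\varepsilon^2w(0)$ has positive derivative in
$\sigma$, so it may be used as the parameter. Applying rotations, we obtain
smooth dependence on $(e,s)$.

For uniqueness, let $d$ be the difference of two radial solutions with the
same value at $y=0$. It solves a homogeneous linear elliptic equation with
smooth coefficients. On a small disk this equation has a positive solution,
so the strong maximum principle holds there. The function $d$ is constant on
each circle about the origin. If it were nonzero on a small circle, it would
have a strict sign inside that circle, contrary to $d(0)=0$. Hence $d=0$
near the origin. The ordinary differential equation for the meridian then
gives uniqueness away from the axis.

\section{The local expansion}\label{app:expansion}

\begin{proof}[Proof of Lemma~\ref{lem:expansion}]
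On a small disk $\Omega$ about $z_0$, put $\chi=f_{\bar z}/f$ where
$f\neq0$, and $\chi=0$ elsewhere. Then $\abs\chi\leq C$ and
$f_{\bar z}=\chi f$ almost everywhere. The Cauchy transform
\[
 \omega(z)=\frac1\pi\int_\Omega\frac{\chi(\zeta)}{z-\zeta}\dd A(\zeta)
\]
is continuous, belongs to $W^{1,p}(\Omega)$ for every $p<\infty$, and
satisfies $\omega_{\bar z}=\chi$. Hence $(e^{-\omega}f)_{\bar z}=0$, and
$e^{-\omega}f$ is holomorphic by Weyl's lemma. Its Taylor expansion at
$z_0$, together with the continuity of $\omega$, gives the two alternatives.
\end{proof}

\end{document}
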